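\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,topsep=3pt,itemsep=3pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\A}{\mathscr{A}}
\newcommand{\Af}{\mathscr{A}_{\mathsf f}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NEXP}{\textup{\textsc{NExpTime}}}
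\newcommand{\zero}{\mathbf{0}}

\title{Dualisability of Finite Unary Algebras Is Decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite algebra is dualisable if its quasivariety admits a natural duality in
the style of Stone and Priestley. Even for unary algebras, a classification has
been available only up to three elements. In this paper, the dualisability
problem is solved for all finite unary algebras: we characterise the dualisable
ones by a finite test, prove that each of them is dualised by finitely many
relations, and show that recognising them is \NEXP-complete. The test and the
finiteness theorem extend to all finite strongly abelian algebras and all finite
relational structures. The main tool is the dual Ramsey theorem.
\end{abstract}

\noindent\textbf{Keywords:} Natural Duality, Unary Algebra, Profinite Completion

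\section{Introduction}\label{sec:intro}

Many classes of algebras are best understood by representing their members as
algebras of continuous functions. Stone's duality for boolean algebras and
Priestley's duality for distributive lattices are the classical cases. Davey and
Werner~\cite{DW83} isolated the common pattern. Given a finite algebra $M$, every
algebra $A$ in the quasivariety of $M$ has a Stone space $DA$ of homomorphisms
into $M$, and every element of $A$ gives an evaluation map $DA\to M$. The algebra
$M$ is \emph{dualisable} if, for a suitable set of relations on $M$, the
evaluations are always precisely the continuous relation-preserving maps.

This definition quantifies over all algebras of the quasivariety, infinite ones
included, and it allows infinitely many relations. Two questions have therefore
accompanied the theory for decades~\cite{D93,CD98}. The \emph{Decidability
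Problem} asks for an algorithm that recognises dualisable algebras
(see~\cite[Problem~2.3]{H19}). The \emph{Finite Type Problem} asks whether
finitely many relations always suffice. Unary algebras have been a principal
testing ground, and they are the subject of a monograph by Pitkethly and
Davey~\cite{PD05}. They behave irregularly: adding operations can destroy
dualisability and then restore it. Clark, Davey and Pitkethly~\cite{CDP03}
classified the dualisable unary algebras with three elements. For larger ones, to
our knowledge, only special families have been treated.

In this paper, we answer both questions for all finite unary algebras. The setting
resembles that of the approach of Ad\'amek, Chen, Milius and Urbat~\cite{ACMU21} to
Reiterman's theorem. They obtain profinite terms from a codensity monad, that is,
as compatible families indexed by the morphisms into finite objects, and they use
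finite copresentability to bring statements about such families down to a finite
stage. A codensity monad can also be formed from the finite members of the quasivariety of $M$. The
resulting completion $\widehat A$ is a set of maps $DA\to M$, and $M$ is
dualisable iff
\[
  A=\widehat A\cap C(DA,M)\qquad\text{for all $A$,}
\]
where $C(DA,M)$ is the set of continuous maps. We show that every failure of this
equality is visible in an explicit finite algebra.

To describe that algebra, let $L$ be the set of nonempty words over $M$ without
repeated letters. A unary operation of $M$ acts on $L$: apply it to every letter
and keep only first occurrences. For $\emptyset\neq S\subseteq M$, let $g\in L^S$
be the tuple whose $s$-th entry is the one-letter word $s$, and let $W_S$ be the
largest subuniverse of $L^S$ that omits $g$. Our main result is the

\medskip\noindent\textbf{Dualisability Theorem.} For a unary algebra $M$ with $m$
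elements, the following statements are equivalent.
\begin{enumerate}
\item $M$ is dualisable.
\item For every $S$ and every $w\in W_S$, some homomorphism $L^S\times W_S\to M$
  separates $(g,w)$ from $(w,w)$.
\item $M$ is dualised by its compatible relations of arity $2m^{m^2}+2m$.
\end{enumerate}
Deciding whether they hold is \NEXP-complete.

\medskip\noindent
We prove the equivalence, with a suitable form of~(2), for all finite
\emph{strongly rectangular} structures (Theorem~\ref{thm:main}). These include
the strongly abelian algebras and all relational structures. The implication from
(1) to (2) holds for every finite structure, but we claim the converse only in
the strongly rectangular case.

The proof has two parts. If (2) fails, we use the dual Ramsey theorem to
construct a continuous element of $\widehat A\setminus A$ for a countable
algebra~$A$. If (2) holds, an induction along a list of all homomorphisms, each
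step of which involves only a bounded number of them, shows that the relations
in~(3) suffice.

\paragraph{Related work}
The closest earlier results are the three-element classification~\cite{CDP03} and
the sufficient conditions based on binary homomorphisms in~\cite{CDP02}. Both are
developed further in~\cite{PD05}. Danyluk~\cite{Dan16} treats certain families of
$\{0,1\}$-valued unary algebras. Natural dualities for structures with relations
are developed by Davey~\cite{D06}, and dualisable relational structures are
studied by Johansen~\cite{J10}. Finite affine algebras are always dualisable, as
shown by Gillibert~\cite{G15} and by Kearnes and Szendrei~\cite{KS16}; our result
decides the strongly abelian case. Pitkethly~\cite{P11} answered the Finite Type
Problem negatively for algebras of unrestricted signature, by finding uncountably
many dualisable clones on a finite set. That argument does not bear on unary
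algebras, which have only finitely many clones on a given finite set.

Several ingredients come from elsewhere. The results of Section~\ref{sec:prof}
are known: the description of $\widehat A$ is due to Davey, Gouveia, Haviar and
Priestley~\cite{DGHP11}, and the reduction to finite structures is the Duality
Compactness Theorem of Z\'adori~\cite{Z95} and Willard~\cite{W99}. Refuting
dualisability by a tuple missing from a subpower is the \emph{ghost element}
method~\cite{CD98}. Making maps canonical by a Ramsey theorem, in order to obtain
a decision procedure, is an idea of Bodirsky, Pinsker and Tsankov~\cite{BPT13}.
The structure $L$ is an ordered variant of the power structure of Feder and
Vardi~\cite{FV98}, and our blockers are modelled on the cube term blockers of
Markovi\'c, Mar\'oti and McKenzie~\cite{MMM12}. The lower bound is a reduction
from the product homomorphism problem, whose complexity was determined by
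Willard~\cite{W10} and by ten Cate and Dalmau~\cite{tCD12}.

\section{Profinite Completion}\label{sec:prof}

This section recalls dualisability and expresses it in terms of the profinite
completion. The proofs are short, so we include them.

\begin{assumption}
Throughout, $\Sigma$ is a finite one-sorted signature of operation and relation
symbols, and $M$ is a finite $\Sigma$-structure with $m$ elements. All
$\Sigma$-structures are nonempty, and substructures carry the induced relations.
\end{assumption}

\begin{notation}
We write $\A$ for the category of all structures that embed into a power of $M$,
and $\Af$ for its full subcategory of finite structures. For $A\in\A$, the set
$DA$ of homomorphisms $A\to M$ is a closed subspace of $M^A$. The
\emph{evaluation} at $a\in A$ is the map $DA\to M$ given by $x\mapsto x(a)$. We
put $[n]=\{1,\dots,n\}$ and $[\infty]=\{1,2,\dots\}$.
\end{notation}

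\begin{defn}[\cite{CD98,D06}]
A \emph{compatible relation} of arity $n\ge1$ is a subuniverse of $M^n$. It is
interpreted pointwise on each $DA$. A set $\mathcal R$ of compatible relations
\emph{dualises} $M$ if, for every $A\in\A$, every continuous map $DA\to M$
preserving the relations in $\mathcal R$ is an evaluation. The structure $M$ is
\emph{dualisable} if some set $\mathcal R$ dualises it.
\end{defn}

One may also admit compatible operations and partial operations. This gives the
same notion, since they can be replaced by their graphs.

\begin{defn}
An element $a\in A$ \emph{agrees} with a map $\alpha\colon DA\to M$ at $x\in DA$
if $x(a)=\alpha(x)$. The map $\alpha$ is \emph{$n$-local} if for all
$x_1,\dots,x_n\in DA$ some element of $A$ agrees with $\alpha$ at every $x_i$. It
is \emph{local} if it is $n$-local for all $n$.
\end{defn}

\begin{lem}\label{lem:local}
A map $\alpha\colon DA\to M$ preserves all $n$-ary compatible relations iff it is
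$n$-local. Hence $M$ is dualisable iff for every $A\in\A$ all continuous local
maps $DA\to M$ are evaluations.
\end{lem}

\begin{proof}
The set $\{(x_1(a),\dots,x_n(a))\mid a\in A\}$ is the least compatible relation
that holds pointwise for $x_1,\dots,x_n$. Both conditions say that it always
contains $(\alpha(x_1),\dots,\alpha(x_n))$.
\end{proof}

Following~\cite{ACMU21}, consider the codensity monad of the inclusion
$\Af\hookrightarrow\A$. Its value $\widehat A$ at $A$ is the limit of the diagram
of all homomorphisms $h\colon A\to B$ with $B\in\Af$. Thus an element of
$\widehat A$ is a family of elements $\xi_h\in B$ with $k(\xi_h)=\xi_{k\circ h}$
for every morphism $k\colon B\to B'$ of $\Af$.

\begin{prop}[\cite{DGHP11}]\label{prop:completion}
Restricting a family $\xi$ to $DA$ gives a bijection from $\widehat A$ onto the
set of local maps. Under this bijection the elements of $A$ correspond to the
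evaluations.
\end{prop}

\begin{proof}
Given $\xi$ and $x_1,\dots,x_n\in DA$, let $h\colon A\to B$ be the corestriction
of $\langle x_1,\dots,x_n\rangle$ to its image. Then $\xi_h=h(a)$ for some $a$,
and applying the projections gives $\xi_{x_i}=x_i(a)$.

Conversely, let $\alpha$ be local and let $h\colon A\to B$ with $B\in\Af$. The
set $DB$ is finite and separates the points of $B$. Hence there is exactly one
$\xi_h\in B$ with $y(\xi_h)=\alpha(y\circ h)$ for all $y\in DB$. By uniqueness,
these elements form a member of $\widehat A$, and the two constructions are
mutually inverse. The family $(h(a))_h$ restricts to the evaluation at $a$.
\end{proof}

So dualisability means that $\widehat A$ has no continuous elements outside $A$.
Unlike locality, $n$-locality descends to a finite stage. The argument has the
same form as the proof in~\cite{ACMU21} that finite structures are finitely
copresentable among profinite ones.

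\begin{prop}[\cite{Z95,W99}]\label{prop:descent}
Suppose that for every $B\in\Af$ all $n$-local maps $DB\to M$ are evaluations.
Then the $n$-ary compatible relations dualise $M$.
\end{prop}

\begin{proof}
Let $A\in\A$, and let $\alpha\colon DA\to M$ be continuous and $n$-local. Since
$M$ is finite, $A$ is the directed union of its finite substructures $B$, and
$DA$ is the cofiltered limit of the finite sets $DB$. By continuity and
compactness there are a finite substructure $B_0$ and a map
$\gamma\colon DB_0\to M$ with $\alpha(x)=\gamma(x|_{B_0})$ for all $x$.

For finite $B\supseteq B_0$, call $(y_1,\dots,y_n)\in(DB)^n$ \emph{bad} if no
$b\in B$ satisfies $y_i(b)=\gamma(y_i|_{B_0})$ for all $i$. Restrictions of bad
tuples are bad. A cofiltered limit of nonempty finite sets is nonempty. So if
every $B$ had a bad tuple, some tuple in $(DA)^n$ would have only bad
restrictions, contradicting $n$-locality. Hence, for some $B$, the map
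$y\mapsto\gamma(y|_{B_0})$ on $DB$ is $n$-local. It is the evaluation at some
$b\in B$, and then so is $\alpha$.
\end{proof}

\section{Reduced Words and Blockers}\label{sec:words}

We now construct the finite structures on which dualisability will be tested.

\begin{notation}
We regard every $\Sigma$-structure also as a relational structure, by replacing
each operation with its graph. This changes neither homomorphisms nor products.
The structures $L$ and $W_\F$ below are relational structures in this signature,
and homomorphisms from or to them are understood accordingly.
\end{notation}

\begin{construction}
For a finite or infinite nonempty word $b$ over $M$, its \emph{reduction}
$\rho(b)$ is obtained by keeping only the first occurrence of each letter. Let
$L$ be the set of all reductions. For each $k$-ary relation $R$, graphs of
operations included, put
\[
  R^L=\{\,(\rho(b^1),\dots,\rho(b^k))\mid n\ge1\text{ and }
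  (b^1,\dots,b^k)\in R^{M^n}\,\}.
\]
Thus every map $\rho\colon M^n\to L$ is a homomorphism. So is the map $L\to M$
that takes the first letter.
\end{construction}

\begin{lem}\label{lem:lift}
We have $|L|\le m^m$. Moreover, let $\ell$ be the maximum of $m$ and the numbers
$|R^M|$. Then every element of $L$, and every tuple of every relation $R^L$, is
the image under $\rho$ of an element of $M^\ell$, respectively of a tuple of
$R^{M^\ell}$.
\end{lem}

\begin{proof}
Write $b^1,\dots,b^k$ as the rows of a matrix; its columns lie in $R^M$. The
reductions of the rows do not change if we delete a column equal to an earlier
one, or repeat the last column. So we can reach exactly $\ell$ columns. In the
same way, $\rho\colon M^n\to L$ is surjective for all $n\ge m$.
\end{proof}

\begin{notation}
Fix a nonempty set $S\subseteq M$. We put $Q_n=(M^n)^S$. Its elements are
families $b=(b_s)_{s\in S}$ of words, and reduction gives a homomorphism
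$\rho\colon Q_n\to L^S$. For every length, $\bar g$ denotes the family whose
$s$-th word is $ss\cdots s$. Its reduction is denoted by $g\in L^S$.
\end{notation}

We shall need subuniverses that omit $\bar g$ for a reason visible in $L^S$.

\begin{defn}\label{def:blocker}
A \emph{box} is a family $B=(B_s)_{s\in S}$ of nonempty subsets of $M$. A family
of words $b$ \emph{lies in} $B$ if, for each $s$, all letters of $b_s$ belong to
$B_s$. A \emph{blocker} for $S$ is a set $\F$ of boxes with the following
properties.
\begin{enumerate}[label=(B\arabic*)]
\item The box $(\{s\})_{s\in S}$ belongs to $\F$.
\item Let $B\in\F$, and let $f$ be a $k$-ary basic operation with
  $f^{-1}[B_s]\ne\emptyset$ for all $s$. Then there are $i\in[k]$ and $C\in\F$
  such that, for all $s$, the $i$-th projection of $f^{-1}[B_s]$ is contained in
  $C_s$.
\end{enumerate}
A family of words \emph{escapes} $\F$ if it lies in no box of $\F$. We denote by
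$W_\F\subseteq L^S$ the possibly empty set of escaping elements, with the induced
relations.
\end{defn}

Note that $b$ escapes iff $\rho(b)$ does, and that $\bar g$ never escapes. The
definition applies equally to families of maps $b_s\colon I\to M$ for any
nonempty set $I$.

\begin{lem}\label{lem:closed}
For every blocker $\F$ and nonempty set $I$, the elements of $(M^I)^S$ that
escape $\F$ form a subuniverse.
\end{lem}

\begin{proof}
Suppose that $f(b^1,\dots,b^k)$ lies in $B\in\F$. Since $I\neq\emptyset$, all
sets $f^{-1}[B_s]$ are nonempty. For $i$ and $C$ as in (B2), the family $b^i$
lies in $C$.
\end{proof}

For the following structures, every subuniverse omitting $\bar g$ is contained in
one of this form. The terminology follows Kearnes and Kiss~\cite{KK99}.

\begin{defn}
The structure $M$ is \emph{strongly rectangular} if every fibre $p^{-1}(c)$ of
every polynomial operation $p\colon M^k\to M$ is a product
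$C^1\times\dots\times C^k$ of subsets of $M$. There is no condition on the
relations.
\end{defn}

\begin{expl}\label{ex:rect}
\begin{enumerate}
\item If all operations are at most unary, then every polynomial depends on at
  most one variable. Hence unary algebras and relational structures are strongly
  rectangular.
\item An algebra is \emph{strongly abelian}~\cite{HM88} if, for every polynomial
  $p$, the equality $p(a,\bar b)=p(a',\bar b')$ implies
  $p(a,\bar c)=p(a',\bar c)$ for all $\bar c$. Taking $\bar c=\bar b$ and
  permuting variables, we see that each fibre of $p$ is closed under exchanging
  one coordinate between two of its members. So the fibre is a product, and the
  algebra is strongly rectangular.
\end{enumerate}
\end{expl}

\begin{lem}\label{lem:blocker}
Let $M$ be strongly rectangular, and let $A$ be a substructure of $Q_n$ with
$\bar g\notin A$. Then there is a blocker that all elements of $A$ escape.
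\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of nonempty fibres of unary polynomials. It contains
all singletons. Let $\F$ consist of those boxes with all sides in $\mathcal P$ in
which no element of $A$ lies. Then (B1) holds because $\bar g\notin A$.

Let $B$ and $f$ be as in (B2), say $B_s=p_s^{-1}(c_s)$. The nonempty set
$f^{-1}[B_s]$ is a fibre of $p_s\circ f$, so it equals
$C^1_s\times\dots\times C^k_s$. Fixing all arguments but the $i$-th at a point of
this product shows that $C^i_s\in\mathcal P$. If in each box $C^i=(C^i_s)_s$
there lay an element $a^i\in A$, then $f(a^1,\dots,a^k)\in A$ would lie in $B$.
Hence some $C^i$ belongs to $\F$.
\end{proof}

\section{Dualisability}\label{sec:dual}

In this section we prove the general form of the Dualisability Theorem.

\begin{defn}\label{def:test}
The structure $M$ \emph{passes the word test} if for every nonempty
$S\subseteq M$, every blocker $\F$ for $S$ and every $w\in W_\F$ there is a
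homomorphism
\[
  F\colon L^S\times W_\F\to M\qquad\text{with}\qquad F(g,w)\ne F(w,w).
\]
\end{defn}

We first show that the test is necessary. This uses the fact that every colouring
of long words depends, on a suitable subpower, only on reductions.

\begin{remark}\label{rem:rigid}
Let $n$ be finite and $N$ finite or $\infty$. A surjection
$\sigma\colon[N]\to[n]$ is \emph{rigid} if
$\min\sigma^{-1}(1)<\dots<\min\sigma^{-1}(n)$. Rigid surjections are closed under
composition, and $\rho(b\circ\sigma)=\rho(b)$ for every $b\in M^n$.
\end{remark}

\begin{lem}\label{lem:canon}
For every nonempty finite set $J$ and all $n,r\ge1$ there is a finite $N$ with
the following property. For every colouring $\chi$ of $(M^N)^J$ with $r$ colours
there are rigid surjections $\sigma_j\colon[N]\to[n]$ $(j\in J)$ such that, for
$b\in(M^n)^J$, the colour $\chi((b_j\circ\sigma_j)_j)$ depends only on
$(\rho(b_j))_j$.
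\end{lem}

This is derived from the Graham--Rothschild theorem in the Appendix.

\begin{prop}\label{prop:ghost}
Let $M$ be any finite structure that fails the word test. Then for some countable
$A\in\A$ there is a continuous local map $DA\to M$ that is not an evaluation.
\end{prop}

\begin{proof}
Choose $S$, $\F$ and $w\in W=W_\F$ such that
\begin{equation}\label{eq:fail}
  F(g,w)=F(w,w)\qquad\text{for every homomorphism }F\colon L^S\times W\to M.
\end{equation}
\begin{enumerate}
\item \emph{The structure $A$.} Let $Q_\infty$ be the substructure of
  $(M^{[\infty]})^S$ formed by the families of eventually constant sequences. Put
  \[
    A=\{\,(b,c)\in Q_\infty\times Q_\infty\mid
    \text{$b$ and $c$ do not lie in a common box of $\F$}\,\}.
  \]
  This countable set is closed under the operations, by Lemma~\ref{lem:closed}
  with $I=[\infty]\sqcup[\infty]$. It contains $(b,c)$ whenever $\rho(b)\in W$ or
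  $\rho(c)\in W$, so it is nonempty. It does not contain $(\bar g,\bar g)$.

\item \emph{Left and right values.} An \emph{$(N,n)$-frame} is a family
  $\sigma=(\sigma_s)_{s\in S}$ of rigid surjections $[N]\to[n]$, required to be
  eventually constant if $N=\infty$. It induces the homomorphism
  \[
    Q_n\to Q_N,\qquad b\mapsto b\sigma=(b_s\circ\sigma_s)_{s\in S},
  \]
  which preserves reductions and sends $\bar g$ to $\bar g$. Frames compose
  componentwise. For finite $N$, let $\iota_N$ be the $(\infty,N)$-frame with all
  components $i\mapsto\min(i,N)$.

  Take $\ell$ from Lemma~\ref{lem:lift}. From now on, $n$ is the number that
  Lemma~\ref{lem:canon} provides for the set $S\sqcup S$, the length $\ell$ and
  $m$ colours. Since $n\ge\ell$, the set $Z=\{b\in Q_n\mid\rho(b)=w\}$ is
  nonempty. We call $v\in M$ a \emph{left value} of $x\in DA$ if some
  $(\infty,n)$-frame $\sigma$ satisfies
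  \[
    x(b\sigma,\bar g)=v\qquad\text{for all }b\in Z.
  \]
  \emph{Right values} are defined in the same way, using $x(\bar g,b\sigma)$.

\item\label{itm:exist} \emph{Existence of values.} For $k\ge1$, let $N_k$ be the
  number that Lemma~\ref{lem:canon} provides for the set $S$, the length $n$ and
  $m^k$ colours. Given $x_1,\dots,x_k\in DA$, colour $b\in Q_{N_k}$ by the tuple
  $(x_i(b\iota_{N_k},\bar g))_{i\in[k]}$ if $\rho(b)\in W$, and arbitrarily
  otherwise. The lemma yields an $(N_k,n)$-frame $\sigma$ such that the single
  frame $\sigma\circ\iota_{N_k}$ witnesses a left value of each $x_i$.
  Symmetrically, every $x\in DA$ has a right value.

\item\label{itm:unique} \emph{Every left value of $x$ equals every right value
  of $x$.} Let $\sigma$ witness the left value $v$, and let $\tau$ witness the
  right value $v'$. Colour $(b,c)\in Q_n\times Q_n$ by $x(b\sigma,c\tau)$ if this
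  is defined, and arbitrarily otherwise. By the choice of $n$, there are
  $(n,\ell)$-frames $\sigma',\tau'$ and a map
  \[
    H\colon(L^S\times W)\cup(W\times L^S)\to M
  \]
  such that
  \begin{equation}\label{eq:H}
    H(\rho(b),\rho(c))=x(b\sigma'\sigma,\;c\tau'\tau)
  \end{equation}
  for all $b,c\in Q_\ell$ with $\rho(b)\in W$ or $\rho(c)\in W$.

  The restriction of $H$ to $L^S\times W$ is a homomorphism. Indeed, by
  Lemma~\ref{lem:lift}, applied in each coordinate, a related tuple of
  $L^S\times W$ is the reduction of a related tuple of $Q_\ell\times Q_\ell$. The
  frames send the latter to a related tuple of $A$, and $x$ sends that to a
  related tuple of $M$. For the same reason, $(u,u')\mapsto H(u',u)$ is a
  homomorphism $L^S\times W\to M$. Applying~\eqref{eq:fail} to both, we get
  \[
    H(g,w)=H(w,w)=H(w,g).
  \]
  Choose $b\in Q_\ell$ with $\rho(b)=w$. Then $b\sigma'$ and $b\tau'$ belong to
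  $Z$, so \eqref{eq:H} gives $H(w,g)=v$ and $H(g,w)=v'$. Hence $v=v'$.

\item \emph{The map $\alpha$.} By \ref{itm:exist} and \ref{itm:unique}, every
  $x\in DA$ has exactly one left value, which is also its only right value.
  Denote it by $\alpha(x)$.

  The map $\alpha$ is continuous. Indeed, suppose that $x$ and $x'$ coincide on
  the finite set
  \[
    \{\,(b\iota_{N_1},\bar g)\mid b\in Q_{N_1},\ \rho(b)=w\,\}.
  \]
  Then the frame found for $x$ in \ref{itm:exist} witnesses the same left value
  for $x'$.

  The map $\alpha$ is local. Given $x_1,\dots,x_k$, take a common witness
  $\sigma$ of their left values as in \ref{itm:exist}, and any $b\in Z$. Then
  $(b\sigma,\bar g)\in A$ agrees with $\alpha$ at every $x_i$.

  Finally, suppose that $\alpha$ is the evaluation at $(b,c)\in A$. The
  projection $(b',c')\mapsto c'_s(i)$ has the left value $s$, so $c_s(i)=s$. The
  projection $(b',c')\mapsto b'_s(i)$ has the right value $s$, so $b_s(i)=s$.
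  Thus $(b,c)=(\bar g,\bar g)\notin A$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

For the converse, put
\[
  d=2m^{m^2}+2m.
\]

\begin{prop}\label{prop:finite}
Let $M$ be strongly rectangular and pass the word test. Then for every $A\in\Af$,
every $d$-local map $\alpha\colon DA\to M$ is an evaluation.
\end{prop}

\begin{proof}
Suppose that $\alpha$ is not an evaluation. Then $DA$ is nonempty, and so is
$S=\alpha[DA]$.
\begin{enumerate}
\item Let $N=|DA|$. For each $s\in S$, list all members of $\alpha^{-1}(s)$ as
  $x_{s,1},\dots,x_{s,N}$, with repetitions allowed. Define a homomorphism
  \[
    h\colon A\to Q_N,\qquad h(a)_s=x_{s,1}(a)\cdots x_{s,N}(a).
  \]
  Since $\alpha$ is not an evaluation, $\bar g\notin h[A]$. By
  Lemma~\ref{lem:blocker}, all elements of $h[A]$ escape some blocker $\F$. Put
  $W=W_\F$.

  For $j\in[N]$, let $\lambda_j(a)\in L^S$ consist of the reductions of the
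  prefixes of length $j$ of the words $h(a)_s$. Each $\lambda_j\colon A\to L^S$
  is a homomorphism, and $\lambda_N$ takes its values in $W$. For each $w\in W$
  choose a homomorphism $F_w\colon L^S\times W\to M$ with $F_w(g,w)\ne F_w(w,w)$,
  and put
  \[
    z_{w,j}=F_w\circ\langle\lambda_j,\lambda_N\rangle\in DA.
  \]

\item\label{itm:step} We claim that $\alpha(z_{w,j})=\alpha(z_{w,j+1})$ for
  $j<N$. Since $2|S|+2\le d$, some $a\in A$ agrees with $\alpha$ at $z_{w,j}$, at
  $z_{w,j+1}$, and at $x_{s,1}$ and $x_{s,j+1}$ for all $s\in S$. The word
  $h(a)_s$ then has the letter $s$ at both positions $1$ and $j+1$. Hence
  $\lambda_{j+1}(a)=\lambda_j(a)$, and
  \[
    \alpha(z_{w,j})=z_{w,j}(a)=z_{w,j+1}(a)=\alpha(z_{w,j+1}).
  \]

\item By Lemma~\ref{lem:lift} we have $|S|+2|W|\le d$. So some $a\in A$ agrees
  with $\alpha$ at $x_{s,1}$ for all $s\in S$, and at $z_{w,1}$ and $z_{w,N}$ for
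  all $w\in W$. Then $\lambda_1(a)=g$. For the particular element
  $w=\lambda_N(a)$, part~\ref{itm:step} gives
  \[
    F_w(g,w)=z_{w,1}(a)=\alpha(z_{w,1})=\alpha(z_{w,N})=z_{w,N}(a)=F_w(w,w).
  \]
  This contradicts the choice of $F_w$.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}[Dualisability Theorem for Strongly Rectangular Structures]
\label{thm:main}
For a strongly rectangular structure $M$ with $m$ elements, the following
statements are equivalent.
\begin{enumerate}
\item $M$ is dualisable.
\item $M$ passes the word test.
\item $M$ is dualised by the finitely many compatible relations of arity
  $2m^{m^2}+2m$.
\end{enumerate}
If they fail, then this is witnessed by a countable member of $\A$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:local} and Proposition~\ref{prop:ghost} give (1)$\Rightarrow$(2)
and the last claim. Propositions~\ref{prop:finite} and~\ref{prop:descent} give
(2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(1) is trivial.
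\end{proof}

\begin{cor}
Dualisability is decidable for finite unary algebras, for finite strongly abelian
algebras and for finite relational structures. In each of these classes, every
dualisable member is dualised by finitely many relations.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} applies by Example~\ref{ex:rect}. The structure $L$ is
computable by Lemma~\ref{lem:lift}, and all quantifiers in
Definitions~\ref{def:blocker} and~\ref{def:test} range over computable finite
sets.
\end{proof}

\section{Unary Algebras}\label{sec:unary}

For unary algebras the blockers can be removed from the test. We do this first,
and then determine the complexity of the problem.

\begin{assumption}
In this section $M$ is a unary algebra, and $T$ is its monoid of unary term
operations.
\end{assumption}

\begin{remark}\label{rem:unary}
For a unary operation $f$ we have $\rho(f\circ b)=\rho(f\circ\rho(b))$. So the
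corresponding relation of $L$ is the graph of the operation
$u\mapsto\rho(f\circ u)$. Thus $L$ is an algebra, and it satisfies all identities
of $M$ because it is a quotient of $M^m$. The largest subuniverse of $L^S$ that
omits $g$ is
\[
  W_S=\{\,w\in L^S\mid t(w)\ne g\text{ for all }t\in T\,\}.
\]
\end{remark}

\begin{cor}\label{cor:unary}
The algebra $M$ is dualisable iff for every nonempty $S\subseteq M$ and every
$w\in W_S$, some homomorphism $L^S\times W_S\to M$ separates $(g,w)$ from
$(w,w)$.
\end{cor}

\begin{proof}
The boxes $(t^{-1}(s))_{s\in S}$, for $t\in T$ with $S\subseteq t[M]$, form a
blocker, and its escaping set is $W_S$. For any blocker $\F$, the set $W_\F$
omits $g$ and is a subuniverse, being the image under $\rho$ of the subuniverse
of $Q_m$ given by Lemma~\ref{lem:closed}. So $W_\F\subseteq W_S$, and a
separating homomorphism on $L^S\times W_S$ restricts to $L^S\times W_\F$. Hence
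the stated condition is equivalent to the word test.
\end{proof}

The following two known results illustrate the test.

\begin{expl}
\begin{enumerate}
\item Suppose that there are lattice operations on $M$ that are homomorphisms
  $M^2\to M$. Then the join and the meet of the letters of a word are
  homomorphisms $L\to M$. One of them separates the word $s$ from any other given
  word, so $M$ is dualisable. This was proved in~\cite{CDP02}.
\item Let $M=\{0,1,2\}$ have the operations $f$ and $h$ with value lists $001$
  and $010$. Take $S=\{0,2\}$, so that $g=(0,2)$ and $W_S=L^S\setminus\{g\}$. Put
  $w=(01,2)$, $x=(g,w)$ and $y=(w,w)$. Then $f(x)=f(y)$. For $u=(012,0)$, both
  operations send $((0,0),u)$ to $h(x)$, and both send $(u,u)$ to $h(y)$. In $M$,
  the operations agree only at $0$, where their value is $0$. So every
  homomorphism $F$ into $M$ sends $h(x)$ and $h(y)$ to $0$. Since $f$ and $h$
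  jointly separate the points of $M$, we get $F(x)=F(y)$. Hence $M$ is not
  dualisable, in accordance with~\cite{CDP03}.
\end{enumerate}
\end{expl}

For the lower bound we use the \emph{product homomorphism problem}: given finite
digraphs $G_1,\dots,G_k$ and $H$, decide whether there is a homomorphism
$G_1\times\dots\times G_k\to H$. This problem is
\NEXP-complete~\cite[Theorem~1(3)]{tCD12}. We may assume that $k\ge1$ and that
all the digraphs are nonempty.

\begin{construction}\label{con:hard}
Given such an instance, we first define pairwise disjoint structures
$C_0,\dots,C_k,C_\infty$, called \emph{sites}. Each has binary relations $R,E$
and constants $c_1,\dots,c_k$.
\begin{enumerate}
\item The site $C_0$ has the universe $\{o_0,\bullet\}$. The relation $R$ is
  full, $E$ consists of all pairs with at least one entry $o_0$, and $c_j=o_0$
  for all $j$.
\item For $i\in[k]$, the site $C_i$ consists of the vertices of $G_i$ and two new
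  elements $o_i,d_i$. The relation $R$ is the edge relation of $G_i$, and $E$
  consists of all pairs with at least one entry $o_i$. We put $c_i=d_i$, and
  $c_j=o_i$ for $j\ne i$.
\item The site $C_\infty$ has the universe $(H\cup\{*\})\times\{0,1\}$, where $*$
  is new. The relation $R$ consists of the pairs whose first components form an
  edge of $H$, the relation $E$ is full, and $c_j=(*,0)$ for all $j$.
\end{enumerate}
The elements of the sites are called \emph{points}. A \emph{link} of a site $C$
is a tuple
\[
  (C;a_1,a_2,a_3,a_4;\epsilon),\qquad
  (a_1,a_2)\in R^C\cup\{(0,0)\},\quad (a_3,a_4)\in E^C\cup\{(0,0)\},\quad
  \epsilon\in\{+,-\},
\]
where $0$ is a new element. The unary algebra $M$ consists of $0$, all points and
all links. Its operations are $p_1,\dots,p_4$ and $q_1,\dots,q_k$:
\begin{itemize}
\item $p_i$ sends a link to its entry $a_i$, and everything else to $0$;
\item $q_j$ sends the points of a site $C$ and its links with $\epsilon=+$ to
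  $c_j^C$, and everything else to $0$.
\end{itemize}
This algebra is computable in polynomial time. It satisfies the identities
\begin{equation}\label{eq:ids}
  q_j\circ q_l=q_j,\qquad q_1\circ p_1=q_1\circ p_2,\qquad
  q_1\circ p_3=q_1\circ p_4 .
\end{equation}
\end{construction}

\begin{lem}\label{lem:yes}
If there is a homomorphism $\theta\colon G_1\times\dots\times G_k\to H$, then $M$
is dualisable.
\end{lem}

\begin{proof}
We apply Corollary~\ref{cor:unary}. Fix $S$ and $w\in W_S$, and put
$B=L^S\times W_S$, $x=(g,w)$ and $y=(w,w)$. Note that $x\ne y$.
\begin{enumerate}
\item Call an element of $B$ \emph{low} if none of its letters is a link. All
  values of basic operations are low. Each $p_i$ sends every low element to the
  element $\zero$ all of whose words are $0$. Partition the low elements into
  \emph{classes} according to their value under $q_1$. Then $\{\zero\}$ is a
  class.

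  By Remark~\ref{rem:unary}, the identities~\eqref{eq:ids} hold in $B$. So for
  every $z\in B$, the elements $p_1(z),p_2(z)$ lie in a common class, and so do
  $p_3(z),p_4(z)$, and so do $q_1(z),\dots,q_k(z)$. Moreover, $q_j$ is constant
  on each class $K$, with a value $c_j^K\in K$. We make $K$ a structure in the
  signature of sites by
  \[
    R^K=K^2\cap\{(p_1(z),p_2(z))\mid z\in B\},\qquad
    E^K=K^2\cap\{(p_3(z),p_4(z))\mid z\in B\}.
  \]

\item\label{itm:extend} \emph{Let $K\neq\{\zero\}$ be a class and $C$ a site.
  Every homomorphism $\psi\colon K\to C$ extends to a homomorphism
  $F\colon B\to M$ that sends all other low elements to $0$.} This prescribes $F$
  on the low elements. For every other $z$ put
  \[
    F(z)=\bigl(C;F(p_1(z)),\dots,F(p_4(z));\epsilon\bigr),
    \qquad\text{where $\epsilon=+$ iff $q_1(z)\in K$.}
  \]
  This is a link by part~(1), and $F(p_i(z))=p_i(F(z))$ by definition. The
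  elements $F(q_j(z))$ and $q_j(F(z))$ both equal $c_j^C$ if $q_1(z)\in K$, and
  both equal $0$ otherwise. The last statement also holds for low $z$, and in
  that case $F(p_i(z))=0=p_i(F(z))$.

\item Suppose that one of $x,y$ is not low. Send it to the link $(C_0;0,0,0,0;-)$
  and send all other elements to $0$. This is a separating homomorphism.

  Suppose next that $x$ and $y$ lie in different classes. One of these classes,
  say $K$, is not $\{\zero\}$. Applying \ref{itm:extend} to the constant map
  $K\to C_0$ with value $o_0$ separates $x$ from $y$.

\item It remains to treat the case where $x$ and $y$ lie in the same class $K$.
  Then $K\ne\{\zero\}$. For every $j$ we have $q_j(x)=q_j(y)$, so
  \begin{equation}\label{eq:notconst}
    q_j(g)=q_j(w)\ne g,
  \end{equation}
  because $w\in W_S$. In particular, $x$ is none of the constants $c_j^K$. By
  \ref{itm:extend}, it suffices to find a homomorphism from $K$ to a site that
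  separates $x$ from $y$.

  For $s\in S$, let $\varphi_s\colon B\to M$ send $(u,u')$ to the first letter of
  $u_s$. This is a homomorphism with $\varphi_s(x)=s$. If $s$ is a point of a
  site $C$, then $\varphi_s$ maps $K$ into $C$, since it commutes with $q_1$ and
  sends low elements to points or to $0$. Since it commutes with all $p_i$ and
  $q_j$, it is then a homomorphism $K\to C$.
  \begin{enumerate}[label=(4\alph*)]
  \item Suppose that $S$ meets $C_\infty$, or that $S$ meets each of
    $C_1,\dots,C_k$. Then there is a homomorphism $K\to C_\infty$. In the first
    case take some $\varphi_s$. In the second case, suitable maps $\varphi_s$
    give a homomorphism $K\to C_1\times\dots\times C_k$. Follow it by the
    homomorphism that sends $v\in G_1\times\dots\times G_k$ to $(\theta(v),0)$
    and every other element to $(*,0)$.

    Now reset the second component of the value to $1$ at $x$, and to $0$
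    elsewhere. The relations of $C_\infty$ ignore second components, and $x$ is
    not a constant. So the result is a homomorphism, and it separates $x$ from
    $y$.
  \item Otherwise $S$ is disjoint from $C_\infty$ and from some $C_j$ with
    $j\in[k]$. The operation $q_j$ fixes $0$ and every $o_i$ with $i\ne j$. So
    by~\eqref{eq:notconst}, the set $S$ contains a point
    $s\in C_i\setminus\{o_i\}$ for some $0\le i\le k$. Since
    $(s,s)\notin E^{C_i}$, the homomorphism $\varphi_s$ shows that
    $(x,x)\notin E^K$. Hence sending $x$ to $\bullet$ and the rest of $K$ to
    $o_0$ is a homomorphism $K\to C_0$. It separates $x$ from $y$.\qedhere
  \end{enumerate}
\end{enumerate}
\end{proof}

\begin{lem}\label{lem:no}
If $M$ is dualisable, then there is a homomorphism
$G_1\times\dots\times G_k\to H$.
\end{lem}

\begin{proof}
Put $G=G_1\times\dots\times G_k$ and $S=\{o_0,\dots,o_k\}$. We write elements of
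$L^S$ as $(k+1)$-tuples, so that $g=(o_0,\dots,o_k)$. Define
\[
  w=(o_0\,{\bullet},\,o_1,\dots,o_k),\qquad
  u_v=(o_0,v_1,\dots,v_k)\quad(v\in G).
\]
\begin{enumerate}
\item These elements belong to $W_S$. Indeed, they differ from $g$. A nonempty
  composite of basic operations sends each of them either to $(0,\dots,0)$ or to
  its image under some $q_j$, and that image has the entry $d_j$.

\item Call a pair $(u,u')$ in $L^S$ an \emph{$E$-pair} if, for each $i$, there is
  a nonempty sequence of pairs in $E^{C_i}$ whose first components reduce to
  $u_i$ and whose second components reduce to $u_i'$. Replace each pair $(a,a')$
  by the link $(C_i;0,0,a,a';-)$ and reduce. This gives $z\in L^S$ with
  $p_3(z)=u$ and $p_4(z)=u'$, on which all other basic operations have the value
  $(0,\dots,0)$. If $u,u'\in W_S$, then also $z\in W_S$. The same holds for
  \emph{$R$-pairs}, with $p_1,p_2$ in place of $p_3,p_4$.

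  The pairs $(g,g)$, $(g,w)$, $(w,w)$, $(g,u_v)$ and $(w,u_v)$ are $E$-pairs. For
  $(w,w)$, use the sequence $(o_0,o_0),(\bullet,o_0),(o_0,\bullet)$ in
  coordinate $0$. For every edge $(v,v')$ of $G$, the pair $(u_v,u_{v'})$ is an
  $R$-pair.

\item In $B=L^S\times W_S$, put $x=(g,w)$, $y=(w,w)$ and $b_v=(u_v,u_v)$. By
  part~(2), each of the pairs
  \[
    (x,x),\quad(x,y),\quad(y,y),\quad(x,b_v)
  \]
  has the form $(p_3(z),p_4(z))$ with $z\in B$. By Corollary~\ref{cor:unary}
  there is a homomorphism $F\colon B\to M$ with $F(x)\ne F(y)$. It sends each of
  these pairs to $(0,0)$ or into the relation $E$ of a site. So $F(x)$ and $F(y)$
  are distinct points of one site, and both carry an $E$-loop. That site must be
  $C_\infty$, and hence every $F(b_v)$ is a point of $C_\infty$.

  For an edge $(v,v')$ of $G$, the pair $(b_v,b_{v'})$ has the form
  $(p_1(z),p_2(z))$ with $z\in B$. Thus $(F(b_v),F(b_{v'}))\in R^{C_\infty}$.
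  Send $v$ to the first component of $F(b_v)$, or to an arbitrary vertex of $H$
  if that component is $*$. This is a homomorphism $G\to H$.\qedhere
\end{enumerate}
\end{proof}

\begin{thm}\label{thm:complexity}
It is \NEXP-complete to decide whether a finite unary algebra, given by its
operation tables, is dualisable.
\end{thm}

\begin{proof}
Hardness follows from Construction~\ref{con:hard} and Lemmas~\ref{lem:yes}
and~\ref{lem:no}. For the upper bound, we have $|T|\le m^m$ and
$|L^S\times W_S|\le m^{2m^2}$, and there are at most $2^m m^{m^2}$ pairs $(S,w)$.
So all the algebras in Corollary~\ref{cor:unary} can be computed in exponential
time. Within the same bound, one can guess and verify a separating homomorphism
for every pair.
\end{proof}

Theorem~\ref{thm:main}, Corollary~\ref{cor:unary} and
Theorem~\ref{thm:complexity} together give the Dualisability Theorem of the
Introduction.

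\appendix
\section{Canonical Colourings}

This appendix derives Lemma~\ref{lem:canon} from the dual Ramsey theorem, which
we use in its formulation for rigid surjections (see~\cite{S13}).

\begin{thm}[Graham and Rothschild~\cite{GR71}]\label{thm:GR}
For all positive integers $k\le n$ and $r$ there is $N$ with the following
property. For every colouring of the rigid surjections $[N]\to[k]$ with $r$
colours, there is a rigid surjection $\sigma\colon[N]\to[n]$ such that all maps
$\tau\circ\sigma$, for rigid surjections $\tau\colon[n]\to[k]$, have the same
colour.
\end{thm}

\begin{proof}[Proof of Lemma~\ref{lem:canon}]
If $N$ has the required property, then so does every larger number $N''$: pull
the colouring back along a rigid surjection $[N'']\to[N]$. We use induction on
$|J|$.
\begin{enumerate}
\item Let $|J|=1$. The words with a given reduction $u$ of length $k$ are
  precisely the words $u\circ\tau$, where $\tau$ is a rigid surjection onto
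  $[k]$. Let $u_1,\dots,u_t$ be the elements of $L$ of length at most $n$. Put
  $N_0=n$, and let $N_i$ be the number that Theorem~\ref{thm:GR} provides for
  $|u_i|$, $N_{i-1}$ and $r$. We show that $N_t$ works.

  Given a colouring $\chi$ of $M^{N_t}$, colour each rigid surjection
  $\tau\colon[N_t]\to[|u_t|]$ by $\chi(u_t\circ\tau)$. We obtain a rigid
  surjection $\sigma^t\colon[N_t]\to[N_{t-1}]$ such that the colouring
  $b\mapsto\chi(b\circ\sigma^t)$ of $M^{N_{t-1}}$ is constant on the words with
  reduction $u_t$. Repeat this with the new colouring and $u_{t-1}$, and so on.
  By Remark~\ref{rem:rigid}, later steps preserve the constancy obtained in
  earlier ones. Hence $\sigma^1\circ\dots\circ\sigma^t$ is as required.

\item Let $J=J'\sqcup\{j\}$ with $J'\neq\emptyset$. Choose $N'$ for $J'$, $n$ and
  $r^{|L|}$ colours, and put $X=(M^{N'})^{J'}$. Choose $N\ge N'$ for $\{j\}$, $n$
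  and $r^{|X|}$ colours. Fix a rigid surjection $\pi\colon[N]\to[N']$.

  Given a colouring $\chi$ of $(M^N)^J$, colour $c\in M^N$ by the function
  \[
    X\ni b\longmapsto\chi\bigl((b_i\circ\pi)_{i\in J'},\,c\bigr).
  \]
  Part~(1) yields $\sigma_j\colon[N]\to[n]$ such that, for $c\in M^n$, the colour
  $\chi((b_i\circ\pi)_{i\in J'},\,c\circ\sigma_j)$ depends only on $b$ and
  $\rho(c)$. So each $b\in X$ determines a function from $\rho[M^n]\subseteq L$
  to the $r$ colours. Colour $b$ by this function. The choice of $N'$ yields
  rigid surjections $\sigma_i'\colon[N']\to[n]$ for $i\in J'$. Then $\sigma_j$
  and the maps $\sigma_i=\sigma'_i\circ\pi$ have the required property.\qedhere
\end{enumerate}
\end{proof}

\end{document}
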